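\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\p}{\varphi}
\newcommand{\inv}{^{-1}}
\newcommand{\wh}{\widehat}

\title{Fixed points of endomorphisms of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fixed point subgroup of an arbitrary endomorphism of a hyperbolic group $G$ is shown to be quasiconvex, and to belong to a finite list of isomorphism types which depends only on $G$. Every endomorphism extends continuously to the closure of the image of one of its powers. The regular fixed points of this extension are proved to be exponentially attracting or exponentially repelling, and the number of their orbits under the fixed point subgroup is bounded in terms of $G$ alone. This solves a problem of Silva and answers a question of Levitt and Lustig.
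\end{abstract}

\section{Introduction}

Hyperbolic groups are allowed to have torsion in all that follows.

For automorphisms of free groups, finite generation of the fixed point subgroup goes back to Gersten \cite{Ger} and Cooper \cite{Coo}, and for endomorphisms to Goldstein and Turner \cite{GT}. Bounds independent of the map came next. The rank was bounded by Bestvina and Handel \cite{BH} for automorphisms and by Imrich and Turner \cite{IT} for endomorphisms. The number of orbits of attracting fixed points in the boundary was bounded by Gaboriau, Jaeger, Levitt and Lustig \cite{GJLL}. Their inequality has versions for monomorphisms of free groups \cite{ZZ} and for automorphisms of free products \cite{Mar,Lym}.

Silva \cite{Sil} proved three theorems on an endomorphism $\p$ of a finitely generated virtually free group. First, $\Fix\p$ is finitely generated, a result originally due to Sykiotis \cite{Syk}. Second, if $\p$ is uniformly continuous, then its regular fixed points at infinity form finitely many $(\Fix\p)$-orbits. Third, if $\p$ is an automorphism, then each of these points is an exponentially stable attractor or repeller. He asked whether the three theorems hold for all hyperbolic groups \cite[Section 10]{Sil}.

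For automorphisms of a hyperbolic group, $\Fix\p$ is finitely generated by Paulin \cite{Pau} and quasiconvex by Neumann \cite{Neu}. In the torsion-free case only finitely many isomorphism types occur, by a theorem of Shor \cite{Sho} (see also \cite{GL1,GL2}). Levitt and Lustig asked whether the number of orbits of attracting fixed points of an automorphism can be bounded in terms of the group \cite[Section 11]{LL}. The results on endomorphisms that we know of need additional hypotheses. Ara\'ujo and Silva \cite{AS} and Carvalho \cite{Car} consider H\"older and uniformly continuous endomorphisms. Lei and Zhang \cite{LZ} bound the rank for torsion-free stably hyperbolic groups, assuming a uniform bound for monomorphisms of subgroups of the free factors.

We prove the following for every hyperbolic group $G$ and every endomorphism $\p$ of $G$.
\begin{itemize}
\item The subgroups of fixed points and of periodic points of $\p$ are quasiconvex. As $\p$ varies, they fall into finitely many isomorphism types, so their ranks are bounded (Theorems \ref{qc} and \ref{types}).
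\item For large $N$, the map $\p$ extends continuously to the closure of $\p^N(G)$ in $G\cup\partial G$. Each regular fixed point of the extension attracts or repels exponentially (Theorem \ref{classi}).
\item The number of $(\Fix\p)$-orbits of regular fixed points is bounded by a constant depending only on $G$ (Theorem \ref{orbits}).
\end{itemize}
When $\p$ is uniformly continuous, these fixed points are exactly those of its extension to the whole boundary. Thus Silva's problem has a positive solution, with uniform bounds and with no hypothesis on $\p$. The question of Levitt and Lustig has a positive answer as well.

The groups $\p^n(G)$ need not be finitely presented, so we enlarge one of them to a quasiconvex invariant subgroup on which $\p$ is a quasi-isometric embedding. This step uses folds in the style of Stallings \cite{Sta} and Dunwoody \cite{Dun}, and Sela's theory \cite{Sel} as extended to groups with torsion by Weidmann and Reinfeldt \cite{WR}. The uniform bounds rest on a count of branch points in an ultraproduct of trees. It adapts the Euler characteristic argument of Gaboriau and Levitt \cite{GaL}, which was applied to fixed points of free group automorphisms in \cite{GLL,GJLL}.

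Section 2 collects the results which we quote. The count of branch points is carried out in Section 3, and the invariant subgroup is built in Section 4. In Section 5 we classify the infinite fixed points and deduce quasiconvexity. Sections 6 and 7 contain the uniform results on finite and on infinite fixed points, respectively. Examples and open problems are left to Section 8.

\section{Preliminaries}

Maps are written on the left, and $\ad_g(x)=gxg\inv$. For an endomorphism $\p$ we write $\Per\p=\bigcup_{n\ge1}\Fix\p^n$. A \emph{type} is an isomorphism class of groups.

Let $G$ be hyperbolic. We write $\wh G=G\cup\partial G$, denote by $(x|y)$ the Gromov product at $1$, and by $\Lambda A\subseteq\partial G$ the limit set of a subgroup $A$. The following facts will be used freely; see \cite{BrH,GMRS}. There are finitely many conjugacy classes of finite subgroups of $G$, hence finitely many types of virtually cyclic subgroups. Every infinite subgroup has an element of infinite order. A subgroup $A$ is quasiconvex if and only if it is finitely generated and undistorted, and then it is hyperbolic with boundary $\Lambda A$. If $A$ and $B$ are quasiconvex, then $\Lambda(A\cap B)=\Lambda A\cap\Lambda B$, and the subgroups $A\cap gBg\inv$ $(g\in G)$ form finitely many conjugacy classes in $A$.

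Groups act on graphs without inversions, and $W_x$ is the stabilizer of $x$ in $W$. A subgroup is \emph{elliptic} if it fixes a vertex. A \emph{Stallings--Dunwoody tree} for a finitely generated group is a minimal tree whose edge stabilizers are finite and whose vertex stabilizers are finite or one-ended. All such trees have the same elliptic subgroups and the same infinite vertex stabilizers. By Linnell's theorem \cite{Lin}, a group with $n$ generators and no finite subgroup of order greater than $M$ has such a tree, with the number of orbits of edges bounded in terms of $n$ and $M$.

\begin{lemma}\label{glue}
Fix $r$ and finitely many groups $V_i$, each given with finitely many conjugacy classes of virtually cyclic subgroups. Consider the graphs of groups with at most $r$ edges in which each vertex group is isomorphic to some $V_i$, with the incident edge groups in the given classes. Their fundamental groups have finitely many types. This applies in particular when the $V_i$ are hyperbolic and the edge groups are finite.
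\end{lemma}

\begin{proof}
A virtually cyclic group has finite outer automorphism group, and composing an attaching map with an inner automorphism does not change the fundamental group.
\end{proof}

We need the usual description of the boundary of a splitting.

\begin{proposition}[{see \cite[Section 1]{Bow}}]\label{bdry}
Let a hyperbolic group $G$ act minimally on a tree $T$ with virtually cyclic edge stabilizers, and let $o$ be a vertex. Vertex stabilizers are quasiconvex, and $\Lambda G_v\cap\Lambda G_w\subseteq\Lambda G_e$ for each edge $e$ between $v$ and $w$. The points of $\partial G$ outside all the $\Lambda G_v$ are naturally identified with the ends of $T$. For such a point $\xi$, we have $g_n\to\xi$ if and only if $g_no\to\xi$, and the limit sets of the edge stabilizers along a ray to $\xi$ eventually lie in any neighbourhood of $\xi$.
\end{proposition}

The next theorem is due to Sela for torsion-free groups, and to Weidmann and Reinfeldt \cite{WR} in general. Part (ii) is a weak form of the existence of Makanin--Razborov diagrams. For this formulation of part (iii), see \cite[Section 2.2]{And}.

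\begin{theorem}\label{wr}
Let $G$ be a hyperbolic group.
\begin{itemize}
\item[(i)] Every system of equations over $G$ in finitely many unknowns is equivalent to a finite subsystem.
\item[(ii)] There is a finite set of finitely generated groups $L$, each having a Stallings--Dunwoody tree, such that every endomorphism of $G$ is an epimorphism onto some $L$ followed by a homomorphism $L\to G$ which is injective on each vertex stabilizer.
\item[(iii)] A finitely generated one-ended group $K$ has finitely many embeddings in $G$, up to conjugation in $G$ and precomposition with modular automorphisms of $K$.
\end{itemize}
\end{theorem}

Modular automorphisms act by conjugation on each edge group of the JSJ decomposition of $K$, and these edge groups are infinite. If the decomposition has no edge, then either they are all inner or $K$ is virtually a closed surface group. So (iii) has the following two consequences for a finitely generated one-ended $K\le G$, and we use nothing else from it:
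\begin{itemize}
\item[(E1)] $G$ has finitely many conjugacy classes of subgroups isomorphic to $K$;
\item[(E2)] unless $K$ is virtually a closed surface group, there is $c\in K$ of infinite order whose images under all embeddings $K\to G$ lie in finitely many conjugacy classes.
\end{itemize}

\begin{lemma}\label{noeth}
Let $\p$ be an endomorphism of a hyperbolic group $G$. There are $N_0,m\ge1$ such that $\p$ is injective on $\p^{N_0}(G)$ and $\Per\p=\Fix\p^m$.
\end{lemma}

\begin{proof}
The conditions $\psi(g)=1$, for $g\in\bigcup_n\ker\p^n$, are equations in the images of the generators under an unknown endomorphism $\psi$. Every finite subsystem is solved by a positive power of $\p$. By Theorem \ref{wr}(i), some $\p^{N_0}$ solves them all, so $\ker\p^{N_0+1}=\ker\p^{N_0}$. The same argument applies to the conditions $\psi(g)=g$, for $g\in\Per\p$.
\end{proof}

A hyperbolic group whose boundary is a circle is virtually a closed surface group \cite{CJ,Gab}. For the other one-ended groups we use Bowditch's canonical splitting \cite{Bow}. The finiteness at rigid vertices comes from the theorems of Paulin and Rips; see \cite{Lev}.

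\begin{theorem}\label{jsj}
Let $K$ be a one-ended hyperbolic group whose boundary is not a circle. Then $K$ acts minimally on a tree $\Sigma$, possibly a point, with two-ended edge stabilizers. The action extends to $K\rtimes\Aut K$, and each vertex $v$ is of one of two kinds:
\begin{itemize}
\item \emph{rigid}: the automorphisms of $K$ fixing $v$ induce a finite subgroup of $\Out K_v$ (we include here the case where $K_v$ is two-ended);
\item \emph{Fuchsian}: $K_v$ is virtually a nonabelian free group, and $\Lambda K_v$ has a cyclic order which every automorphism fixing $v$ preserves or reverses.
\end{itemize}
\end{theorem}

Finally, we quote two results of Guirardel and Levitt.

\begin{theorem}[{\cite[Theorem 8.2]{GL1}, \cite[Theorem 1.2]{GL2}}]\label{gl}
Let $K$ be a hyperbolic group.
\begin{itemize}
\item[(i)] Let $\alpha\in\Aut K$, with $\Fix\alpha$ not virtually cyclic. Then $\Fix\alpha$ lies in an $\alpha$-invariant vertex group $V$ of a splitting of $K$ over virtually cyclic subgroups, and $\alpha|_V$ has finite order in $\Out V$.
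\item[(ii)] The vertex groups of all such splittings of $K$ have finitely many types.
\end{itemize}
\end{theorem}

\section{Counting branch points}

Fix an integer $M\ge1$. A \emph{cell} of a graph is a vertex or an edge. A $W$-\emph{graph} is a graph $D$ on which the group $W$ acts with finitely many orbits of cells and with edge stabilizers of order at most $M$. With the convention $1/\infty=0$, put
\[
\chi_W(D)=\sum_{\sigma\in D/W}\frac{(-1)^{\dim\sigma}}{|W_\sigma|},\qquad \mu_W(D)=M\chi_W(D)+\nu_W(D),
\]
where $\nu_W(D)$ is the number of orbits of vertices with infinite stabilizer. We omit $W$ when it is clear.

\begin{lemma}\label{euler}
If $D$ is a connected $W$-graph, then $\chi(D)\le1/|W|$. If moreover $\nu(D)\ge1$, then $\mu(D)\le1$.
\end{lemma}

\begin{proof}
Suppose that $\nu\ge1$. Choose a spanning forest of $D/W$ in which each component contains exactly one vertex with infinite stabilizer, its root. Pair every other vertex $v$ with the edge $e$ leading towards the root, and note that $1/|W_v|\le1/|W_e|$. At least $\nu-1$ edges are unpaired, so $\chi\le(1-\nu)/M$. This gives both claims.

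Suppose that $\nu=0$. If $W$ is finite, then $|W|\chi$ is the Euler characteristic of a finite connected graph. Otherwise the fundamental group of the graph of finite groups $D/W$ maps onto $W$. It is therefore an infinite virtually free group, and its Euler characteristic $\chi$ is at most $0$.
\end{proof}

We denote by $\Hull(X)$ the union of the segments with endpoints in $X$.

\begin{lemma}\label{fold}
Let $W$ act on a tree $T$ with edge stabilizers of order at most $M$. Let $D$ be a connected $W$-graph, let $p:V(D)\to V(T)$ be equivariant, and let $D'=\Hull(p(V(D)))$. Then $D'$ is a $W$-tree with $\chi(D')\ge\chi(D)$ and $\mu(D')\ge\mu(D)$. Moreover, if $\mu(D')<\mu(D)+1$, then every vertex of $D'$ with infinite stabilizer is the image of a vertex of $D$ with infinite stabilizer.
\end{lemma}

\begin{proof}
Consider first the effect of collapsing each component of an invariant subgraph to a vertex. The orbit of a component $Y$ with stabilizer $\Gamma$ changes $\chi$ by $1/|\Gamma|-\chi_\Gamma(Y)$. By Lemma \ref{euler}, neither $\chi$ nor $\mu$ decreases. If $\Gamma$ is infinite and $\nu_\Gamma(Y)=0$, then $\mu$ increases by at least $1$. So it suffices to pass from $D$ to $D'$ by collapses, together with moves which preserve $\chi$ and only add vertices with finite stabilizers.

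Subdivide $D$ so that $p$ extends to a map sending each edge to an edge or to a vertex, and collapse the edges of the second kind. If $p$ is now not injective, then it is not locally injective, since $D$ is connected and $T$ is a tree. Hence there are a vertex $x$ of $D$ and an edge $\varepsilon$ of $T$ such that the set $C$ of edges at $x$ mapped to $\varepsilon$ has at least two elements. This set is finite, and its stabilizer is $W_C=W_x\cap W_\varepsilon$.

Detach the edges of $C$ from $x$, attach them to a new vertex $x'$, and join $x'$ to $x$ by a new edge. Do this equivariantly. Both new cells have stabilizer $W_C$, so $\chi$ is unchanged. Send $x'$ to the endpoint of $\varepsilon$ other than $p(x)$. The edges of $C$ are now mapped to a vertex, and we collapse them and their translates. The sum of $1/|W_e|$ over the orbits of edges has dropped by $(|C|-1)/|W_C|\ge1/M$. After finitely many such steps, $p$ is an isomorphism onto $D'$.
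\end{proof}

Suppose that a group $\Gamma$ acts on a set $\Delta$ with finitely many orbits and with stabilizers of order at most $M$. Put
\[
\kappa(\Gamma,\Delta)=\sum_{d\in\Delta/\Gamma}\frac1{|\Gamma_d|}-\frac2{|\Gamma|}.
\]
This equals $(|\Delta|-2)/|\Gamma|$ when $\Gamma$ is finite. In all cases,
\begin{equation}\label{kappa}
\kappa(\Gamma,\Delta)=0\ \text{ if }|\Delta|=2,\qquad \kappa(\Gamma,\Delta)\ge\frac{|\Delta/\Gamma|}{3M}\ \text{ if }|\Delta|\ge3.
\end{equation}

A \emph{branch vertex} of a tree is a vertex of valence at least $3$. If $W$ acts on a tree $D$, let $b_W(D)$ be the number of orbits of oriented edges issuing from branch vertices. Applying (\ref{kappa}) to the edges at each vertex, we get
\begin{equation}\label{bchi}
b_W(D)\le-6M\chi_W(D)
\end{equation}
for every minimal $W$-tree $D$ which is not a point.

Let $D$ be the hull of one orbit, in a tree with edge stabilizers of order at most $M$. If $D$ has no branch vertex, then $W$ is elliptic or virtually cyclic. Otherwise, every ray of $D$ contains a branch vertex, because all points of the orbit are at the same distance from the set of branch vertices. We may then \emph{simplify} $D$ by suppressing the vertices of valence $2$ and subdividing each resulting edge once. This gives a tree with at most $2b_W(D)$ orbits of edges, in which the new vertices have finite stabilizers.

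Now let $W$ act on trees $T_1,T_2,\ldots$, with edge stabilizers of order at most $M$. Let $\mathcal T$ be their ultraproduct over a nonprincipal ultrafilter. Its \emph{points} are classes of sequences of vertices, and its \emph{directions} are classes of sequences of oriented edges. Origins of directions and segments are defined termwise. The group $W$ acts on $\mathcal T$, and stabilizers of directions have order at most $M$.

For a set $X$ of points and $x\in\Hull(X)$, let $\Delta(X,x)$ be the set of directions at $x$ which lead to points of $X$. We call $x$ a \emph{branch point} of $\Hull(X)$ if $|\Delta(X,x)|\ge3$. If $|\Delta(X,x)|\le1$, then $x\in X$. If $X$ is finite and nonempty, then
\begin{equation}\label{finite}
\sum_{x\in\Hull(X)}\bigl(|\Delta(X,x)|-2\bigr)=-2,
\end{equation}
with finitely many nonzero terms. Indeed, this holds in every $T_n$ with at most $2|X|$ nonzero terms.

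\begin{theorem}\label{index}
Let $S$ be a $W$-tree with $r$ orbits of edges, and let $p:V(S)\to\mathcal T$ be equivariant. Then the directions of $\mathcal K=\Hull(p(V(S)))$ at its branch points form at most $6Mr$ orbits under $W$.
\end{theorem}

\begin{proof}
Let $d_1,\ldots,d_k$ be such directions, in distinct orbits, with origins $x_1,\ldots,x_k$. Choose a finite subtree $S_0$ with $WS_0=S$, so large that each $\Delta(p(V(S_0)),x_i)$ contains $d_i$ and two other directions. For a cell $\sigma$ of $S$, let $A_\sigma$ be the set of vertices of all translates of $S_0$ which contain $\sigma$. It is a finite union of $W_\sigma$-orbits, and $A_e\subseteq A_v$ when $v$ is an endpoint of $e$. Furthermore,
\begin{equation}\label{convex}
w\in A_\sigma\ \Longrightarrow\ w\in A_\tau\ \text{ for every cell $\tau$ on the path from $\sigma$ to $w$.}
\end{equation}
For $x\in\Hull(p(A_\sigma))$, write $\Delta(\sigma,x)=\Delta(p(A_\sigma),x)$ and $\kappa(\sigma,x)=\kappa(W_\sigma\cap W_x,\Delta(\sigma,x))$. We claim that $|\Delta(\sigma,x)|=2$ outside finitely many $W_\sigma$-orbits, and that
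\begin{equation}\label{cell}
\sum_{x\in\Hull(p(A_\sigma))/W_\sigma}\kappa(\sigma,x)=-\frac2{|W_\sigma|}.
\end{equation}
Let $z$ be the image of $\sigma$, or of an endpoint of $\sigma$. It lies in $p(A_\sigma)$ and is fixed by $W_\sigma$. There are finitely many orbits of directions $d\in\Delta(\sigma,z)$. Each has finite stabilizer, and so leads to only finitely many points of $p(A_\sigma)$. By (\ref{finite}), the sum of $|\Delta(\sigma,x)|-2$ over the points $x\ne z$ in the direction $d$ is $-1$. So these points contribute $-1/|W_\sigma\cap W_d|$ to (\ref{cell}). Adding $\kappa(\sigma,z)$ proves the claim.

The pairs $(\sigma,x)$ with $x\in\Hull(p(A_\sigma))$ are the cells of a forest, which is a disjoint union of subgraphs of $S$, one for each $x$. Let $Z$ be the smallest subgraph which contains all cells with $|\Delta(\sigma,x)|\ne2$ and all cells $(\sigma,p(w))$ with $w\in A_\sigma$. It is a $W$-graph. In the same way, the pairs $(\sigma,d)$ with $(\sigma,x)\in Z$ and $d\in\Delta(\sigma,x)$ form a forest $Z'$, which is a $W$-graph mapping to $Z$. By (\ref{kappa}) and (\ref{cell}),
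\begin{equation}\label{total}
\chi(Z')-2\chi(Z)=\sum_{(\sigma,x)\in Z/W}(-1)^{\dim\sigma}\kappa(\sigma,x)=-2\chi(S).
\end{equation}

We now split the left-hand side over the orbits of components of $Z$. Let $Y$ be a component, $\Gamma$ its stabilizer, $Y'$ its preimage in $Z'$, and $\Delta_Y$ the union of the sets $\Delta(\sigma,x)$ over its cells. For $d\in\Delta_Y$, the cells of $Y'$ with second coordinate $d$ form a nonempty forest. This forest is finite, since $\Gamma_d$ is finite, so its Euler characteristic is at least $1$. With Lemma \ref{euler}, this shows that the contribution of $Y$ satisfies
\[
\chi_\Gamma(Y')-2\chi_\Gamma(Y)\ge\kappa(\Gamma,\Delta_Y).
\]

For a vertex $v$ of $S_0$, each $(v,x_i)$ lies in a component $Y$ with $d_i\in\Delta_Y$ and $|\Delta_Y|\ge3$. By (\ref{kappa}), the components with $|\Delta_Y|\ge2$ therefore contribute at least $k/(3M)$ in all.

If $|\Delta_Y|\le1$, then any cell of $Y$ has the form $(\sigma,p(w))$ with $w\in A_\sigma$. By (\ref{convex}), $Y$ contains $(w,p(w))$. Hence $W_w\le\Gamma$, and $Y$ contributes at least $-2/|W_w|$. Distinct orbits of such components give distinct orbits of vertices $w$. Thus (\ref{total}) yields
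\[
\frac k{3M}\le-2\chi(S)+\sum_{w\in V(S)/W}\frac2{|W_w|}=\sum_{e\in E(S)/W}\frac2{|W_e|}\le2r.\qedhere
\]
\end{proof}

\begin{corollary}\label{dyn}
Let $T$ be a $W$-tree with $r$ orbits of edges, and let $o$ be a vertex. Let $\p$ be an injective endomorphism of $W$ taking elliptic subgroups to elliptic subgroups. Put $P=\Per\p$ and $k=6M(r+1)$.
\begin{itemize}
\item[(i)] If $A=\p^j(W)$ for some $j$, or $A=P$, then $b_A(\Hull(Ao))\le k$.
\item[(ii)] The vertices $v$ with $W_v$ infinite and $\p(W_v)\le W_v$ lie in at most $k$ orbits under $P$.
\item[(iii)] The ends of $T$ of the form $\lim_n\p^n(g)o$ which are not limits of points of $Po$ lie in at most $k$ orbits under $P$.
\end{itemize}
\end{corollary}

\begin{proof}
Form $S$ by attaching to $T$ a free orbit of pendant edges, and let $s$ be one of the new vertices. For each $j$ there is a map $p_j:V(S)\to V(T)$ with $p_j(gv)=\p^j(g)p_j(v)$ and $p_j(s)=o$. Applying Theorem \ref{index} to the constant sequence given by $T$, with $W$ acting through $\p^j$, we obtain (i) for $A=\p^j(W)$.

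For the rest, let $T_n$ be $T$ with $W$ acting through $\p^{n!}$, and let $p=(p_{n!})_n$. View $T$ inside $\mathcal T$ by means of constant sequences. On this copy, $P$ acts in the original way. Suppose that $g\in W$, acting on $\mathcal T$, takes an oriented edge of $T$ to another one. Then $\p^{n!}(g)$ lies in a fixed finite set for infinitely many $n$, so $g\in P$ by injectivity. Therefore $Y=\mathcal K\cap T$ is a $P$-invariant subtree containing $o$, and Theorem \ref{index} shows that
\begin{center}
the oriented edges of $Y$ issuing from branch points of $\mathcal K$ form at most $k$ orbits under $P$.
\end{center}
This proves (i) for $A=P$.

If $v$ is as in (ii), then $p(v)=v$, since an infinite group fixes at most one vertex. If there are two such vertices, then each is the origin of an edge of $Y$. Each is also a branch point of $\mathcal K$, as its stabilizer is infinite. This proves (ii).

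An end $\xi$ as in (iii) is an end of $Y$. If $Y$ has no branch vertex, it has at most two ends. Otherwise, take a ray from a branch vertex of $Y$ to $\xi$. It contains finitely many edges of each $P$-orbit, hence finitely many branch vertices of $Y$. The edge following the last of them determines $\xi$, and (iii) follows.
\end{proof}

\section{A good invariant subgroup}

Let $Q$ be a hyperbolic group, acting on a Stallings--Dunwoody tree. We say that an endomorphism $\p$ of $Q$ is \emph{tame} if:
\begin{itemize}
\item $\p$ is injective and $\p(Q)$ is quasiconvex;
\item $\p$ maps each infinite vertex stabilizer onto a vertex stabilizer;
\item a subgroup $A$ is elliptic if and only if $\p(A)$ is elliptic.
\end{itemize}
Automorphisms are tame, and so are powers of tame endomorphisms. The aim of this section is the following reduction.

\begin{theorem}\label{reduce}
Let $\p$ be an endomorphism of a hyperbolic group $G$. There are an integer $N$ and a quasiconvex subgroup $Q\ge\p^N(G)$ such that $\p$ restricts to a tame endomorphism of $Q$. The type of $Q$ belongs to a finite set which depends only on $G$.
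\end{theorem}

We begin with a relative co-Hopf property, for subgroups which are not assumed to be hyperbolic.

\begin{lemma}\label{cohopf}
Let $K$ be a finitely generated one-ended subgroup of a hyperbolic group $G$. An injective endomorphism $\theta$ of $K$ which fixes an element $c$ of infinite order is surjective.
\end{lemma}

\begin{proof}
Let $F$ be free on $x,y$, and form the amalgam $G'=G*_{c=[x,y]}F$. It is hyperbolic by \cite{BF}, since $\langle[x,y]\rangle$ is malnormal in $F$. Its subgroups $J_n=\theta^n(K)*_{\langle c\rangle}F$ are all isomorphic to $J_0$.

Let $J_0$ act on a tree with finite edge stabilizers. Then $K$ is elliptic, and so is $F$, because $[x,y]$ is elliptic and lies in no proper free factor. Both fix the unique vertex fixed by $c$. Hence $J_0$ is one-ended.

By (E1), we have $J_i=gJ_jg\inv$ for some $i\ne j$ and $g\in G'$. In the Bass--Serre tree of $G'$, the minimal subtree of $J_n$ is $J_ne$, where $e$ is the base edge. So $ge\in J_ie$, that is, $g\in J_i\langle c\rangle=J_i$. Thus $J_i=J_j$. Intersecting with $G$ gives $\theta^i(K)=\theta^j(K)$, and injectivity gives $\theta(K)=K$.
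\end{proof}

For the rest of the section, fix $G$ and $\p$, and let $M$ bound the orders of the finite subgroups of $G$. Put $H=\p^{N_0}(G)$, with $N_0$ as in Lemma \ref{noeth}. As $H$ is both a subgroup and a quotient of $G$, it has a Stallings--Dunwoody tree $T$ with at most $r$ orbits of edges, where $r$ depends only on $G$.

Since $\p$ is injective on $H$, each $\p(H_v)$ is finite or one-ended, hence elliptic. So there is a map $f:V(T)\to V(T)$ with $f(hv)=\p(h)f(v)$. Call $v$ \emph{recurrent} if $H_v$ is infinite and $f^k(v)\in Hv$ for some $k\ge1$. As $T/H$ has at most $r+1$ vertices, $f^j(v)$ is recurrent whenever $H_v$ is infinite and $j\ge r$.

\begin{lemma}\label{recur}
If $v$ is recurrent, then $\p(H_v)=H_{f(v)}$, and the type of $H_v$ belongs to a finite set which depends only on $G$.
\end{lemma}

\begin{proof}
Write $K=H_v$ and $f^k(v)=hv$, where we may take $k\ge N_0$. The endomorphism $\psi=\ad_{h\inv}\p^k$ of $G$ has image in $H$, is injective on $H$, and maps $K$ into $K$. We show that $\psi(K)=K$.

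If $K$ is virtually a closed surface group, then its one-ended subgroup $\psi(K)$ has finite index, and comparing Euler characteristics shows that the index is $1$. Otherwise, take $c$ as in (E2). Then $\psi^i(c)=g\psi^j(c)g\inv$ for some $i>j$ and $g\in G$. Applying $\psi$, and writing $c'=\psi^{j+1}(c)$ and $g'=\psi(g)\in H$, we get $\psi^{i-j}(c')=g'c'g'^{-1}$. Both $c'$ and $\psi^{i-j}(c')$ fix $v$ and no other vertex, so $g'\in K$. Lemma \ref{cohopf}, applied to $\ad_{g'}\inv\psi^{i-j}$, gives $\psi(K)=K$.

Now $\p^{k-1}(H_{f(v)})\le H_{hv}=\p^k(H_v)$. By injectivity, $H_{f(v)}=\p(H_v)$.

Finally, factor $\psi=\iota\pi$ through a group $L$, as in Theorem \ref{wr}(ii). The one-ended group $\pi(K)$ lies in a vertex stabilizer $L_w$. Then $\iota(L_w)\cong L_w$ is a one-ended subgroup of $H$ containing $\psi(K)=K$. So it equals $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduce}]
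Call a subgroup $A\le H$ \emph{full} if $A_v=H_v$ whenever $A_v$ is infinite. Intersections of full subgroups are full. Put $Q_0=H$, and let $Q_{n+1}$ be the smallest full subgroup containing $\p(Q_n)$. By induction,
\[
\p^n(H)\le Q_n,\qquad \p(Q_n)\le Q_{n+1}\le Q_n.
\]

\emph{Step 1: invariant subtrees.} We construct $Q_n$-trees $D_n\subseteq T$, starting from $D_0=T$. Put $A=\p(Q_n)$ and regard $D_n$ as an $A$-tree through the isomorphism $\p$. Lemma \ref{fold}, applied to $f$, gives an $A$-tree $D\subseteq T$.

If $A$ is not full, choose $v$ with $A_v$ infinite and $A_v\ne H_v$. Then $v\in D$, for otherwise $A_v$ would fix the path from $v$ to $D$. Put $A'=\langle A,H_v\rangle$. In the induced $A'$-graph $A'\times_AD$, replace the orbit $A'/A_v$ of $v$ by its quotient $A'/H_v$. The resulting $A'$-graph is connected, has the same $\chi$ and $\nu$ as $D$, and maps to $T$ with image $A'D$. Apply Lemma \ref{fold} to it, and replace $(A,D)$ by $(A',A'D)$.

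All the trees obtained in this way are unions of translates of the first $D$. Each repetition achieves $A_v=H_v$ for one more of the finitely many orbits of vertices of that tree. So the process stops, with $A=Q_{n+1}$, and we call the last tree $D_{n+1}$.

\emph{Step 2: stabilization.} Throughout the construction, $\chi$ and $\mu$ never decrease, and $\mu\le M$ by Lemma \ref{euler}. Hence the last assertion of Lemma \ref{fold} applies at all but finitely many steps. Let $B_n$ be the set of vertices with infinite stabilizer in $Q_n$. It follows that, for all large $n$, the vertices with infinite stabilizer in $\p(Q_n)$ are exactly those of $f(B_n)$, and $B_{n+1}=Q_{n+1}f(B_n)$.

After $r$ further values of $n$, all the vertices of $B_n$ are recurrent. By Lemma \ref{recur}, $\p(Q_n)$ then contains $H_{f(v)}$ for every $v\in B_n$, so it is full. Thus there is $n_1$ such that all these statements hold and $Q_{n+1}=\p(Q_n)$ for every $n\ge n_1$. Put $Q=Q_{n_1}$ and $N=N_0+n_1$.

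\emph{Step 3: quasiconvexity.} We first check that each $Q_n$ is finitely generated and undistorted in $H$. This is clear if $T$ is a point. Otherwise we may enlarge $D_n$, for this step, to a $Q_n$-tree with an edge. The group $H$ acts properly and cocompactly on a graph $X$ obtained from $T$ by blowing up each vertex $v$ to a connected graph $X_v$, on which $H_v$ acts properly and cocompactly. A geodesic of $X$ joining two edges of $D_n$ crosses only graphs $X_v$ with $v\in D_n$, and it enters and leaves them through edges of $D_n$. If $v\in B_n$, then $X_v$ lies in a bounded neighbourhood of a fixed $Q_n$-orbit, by fullness. If $v\notin B_n$, then $v$ has finite valence in $D_n$, and the crossing has bounded length. The bounds are uniform because $D_n/Q_n$ is finite. So these geodesics stay near the orbit, which proves the assertion.

The homomorphism $\p^{N_0}:G\to H$ is Lipschitz. For $n\ge n_1$, it maps $Q_n$ isomorphically onto the undistorted subgroup $Q_{n+N_0}$ of $H$. Hence $Q_n$ is undistorted in $G$. So $Q$ is quasiconvex in $G$, and $\p(Q)$ is quasiconvex in $Q$.

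\emph{Step 4: tameness and types.} By fullness, a minimal $Q$-subtree $D$ of $D_{n_1}$ is a Stallings--Dunwoody tree for $Q$. Its infinite vertex stabilizers are the $H_v$ with $v\in B_{n_1}$, and $\p(H_v)=H_{f(v)}$. If $A\le Q$ and $\p(A)$ is infinite and elliptic, then Step 2 gives $\p(A)\le H_{f(v)}=\p(H_v)$ for some such $v$, so $A\le H_v$. Thus $\p|_Q$ is tame.

The tree $D$ is obtained from $D_{n_1}$ by repeatedly removing orbits of pendant edges, which does not change $\chi$. So $\chi_Q(D)\ge\chi_H(T)\ge-r$, and $b_Q(D)\le6Mr$ by (\ref{bchi}). Simplifying $D$, we see that $Q$ is virtually cyclic or is the fundamental group of a graph of groups with at most $12Mr$ edges and finite edge groups. The vertex groups are hyperbolic, and have finitely many types by Lemma \ref{recur}. Lemma \ref{glue} completes the proof.
\end{proof}

\section{Classification of the infinite fixed points}

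Let $\p$ be an endomorphism of a hyperbolic group $G$, and take $Q$ as in Theorem \ref{reduce}. Note that $\Per\p\le Q$, and that $Q=G$ if $\p$ is an automorphism. Being a quasi-isometric embedding, $\p|_Q$ extends to a topological embedding $\Phi:\wh Q\to\wh Q$, where $\wh Q$ is the closure of $Q$ in $\wh G$.

The fixed points of $\Phi$ lie in the closure of $\p^n(G)$ for every $n$, so they do not depend on the choice of $Q$. For the same reason, if $\p$ extends continuously to $\wh G$, then that extension has the same fixed points as $\Phi$. As in \cite{Sil}, a fixed point $\xi\in\partial Q$ is \emph{singular} if $\xi\in\Lambda(\Fix\p)$, and \emph{regular} otherwise. We denote by $\Reg\Phi$ the set of regular fixed points.

Lengths and Gromov products are now taken in $Q$. We call a fixed point $\xi\in\partial Q$ an \emph{attractor} if
\[
(\Phi(x)|\xi)-(x|\xi)\longrightarrow+\infty\quad\text{as }x\to\xi\text{ in }\wh Q\setminus\{\xi\},
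\]
and a \emph{repeller} if this difference tends to $-\infty$. Given $\ell>0$, an attractor has a neighbourhood on which $(\Phi^n(x)|\xi)\ge(x|\xi)+\ell n$ for all $n$. So it is exponentially stable in the sense of \cite{Sil}, at any prescribed rate. Likewise, orbits are pushed away from a repeller exponentially fast. A repeller of an automorphism is an attractor of its inverse.

Once Theorem \ref{reduce} is available, the classical argument for free groups \cite{Coo,GJLL} carries over.

\begin{theorem}\label{classi}
Let $\p$ be an endomorphism of a hyperbolic group. A fixed point $\xi\in\partial Q$ is regular if and only if it is an attractor or a repeller. If $\xi$ is singular, then a geodesic ray to $\xi$ returns infinitely often to a bounded neighbourhood of $\Fix\p$.
\end{theorem}

\begin{proof}
Let $1=x_0,x_1,\ldots$ be a geodesic ray to $\xi$, and put $t(n)=|\p(x_n)|$. Its image is a quasigeodesic to $\xi$, so the distance from $\p(x_n)$ to $x_{t(n)}$ is bounded.

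Suppose that $t(n)-n$ is bounded along a subsequence. Then $x_n\inv\p(x_n)$ is constant on an infinite set $I$. For a fixed $m\in I$, we get $x_nx_m\inv\in\Fix\p$ for all $n\in I$. So the ray returns infinitely often to the $m$-neighbourhood of $\Fix\p$, and $\xi$ is singular.

Otherwise $t(n)-n$ tends to $+\infty$ or to $-\infty$, since its increments are bounded. Let $x\ne\xi$ and $n=\lfloor(x|\xi)\rfloor$. The point $x_n$ is a coarse centre of the triangle with vertices $1,x,\xi$, so $\p(x_n)$ is a coarse centre of the triangle with vertices $1,\Phi(x),\xi$. Hence $(\Phi(x)|\xi)-t(n)$ is bounded independently of $x$, and $\xi$ is an attractor or a repeller. Neither kind of point can be a limit of elements of $\Fix\p$.
\end{proof}

Attractors and repellers of $\p$ remain so for its powers. By Lemma \ref{noeth}, it follows that
\begin{equation}\label{notper}
\Reg\Phi\cap\Lambda(\Per\p)=\emptyset.
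\end{equation}
Also, a regular point is an attractor exactly when it is the limit of a sequence $(\p^n(g))_n$, and in that case any $g\in Q$ close to it will do. So an attractor lying in the limit set of an invariant quasiconvex subgroup of $Q$ is an attractor of the restriction.

\begin{theorem}\label{qc}
For every endomorphism $\p$ of a hyperbolic group, $\Fix\p$ and $\Per\p$ are quasiconvex. In particular, they are finitely presented.
\end{theorem}

\begin{proof}
By Lemma \ref{noeth}, it is enough to show that $F=\Fix\p$ is quasiconvex in $Q$. Suppose not. After translating by elements of $F$, we find points $y_n$, lying on geodesics $[g_n,h_n]$ with endpoints in $F$, such that $d(y_n,F)=|y_n|\to\infty$. We may assume that $y_n\to\xi\in\partial Q$. Since $(g_n|y_n)+(h_n|y_n)\ge|y_n|$, we have $\xi\in\Lambda F$. So $\xi$ is a singular fixed point.

The point of $[1,y_n]$ at distance $j$ from $1$ is at distance $j$ from $F$. A subsequence of these segments converges to a ray to $\xi$ with the same property. This contradicts Theorem \ref{classi}.
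\end{proof}

\section{The fixed point subgroup}

The subgroup $\Fix\p$ is the fixed point subgroup of an automorphism of finite order of $\Per\p$. We treat such automorphisms first.

\begin{proposition}\label{finord}
Let $P$ be a hyperbolic group. The fixed point subgroups of the automorphisms of finite order of $P$ have finitely many types.
\end{proposition}

\begin{proof}
Let $\alpha$ be such an automorphism, and put $F=\Fix\alpha$ and $E=P\rtimes\langle\alpha\rangle$. All bounds below depend only on $P$.

Suppose that $E$ acts on a tree $\Sigma$, and that $P$ has virtually cyclic edge stabilizers and boundedly many orbits of edges. We claim that $F$ has boundedly many orbits of edges in the nonempty subtree $\Sigma^\alpha$ fixed by $\alpha$. If $e$ and $ge$ are edges of $\Sigma^\alpha$, with $g\in P$, then $g\inv\alpha g$ is an element of finite order of the coset $P_e\alpha$. If $g\inv\alpha g=u\inv h\inv\alpha hu$ with $u\in P_e$, then $hug\inv$ lies in $F$ and takes $ge$ to $he$. So it suffices to bound the number of $P_e$-conjugacy classes of elements of finite order in $P_e\alpha$.

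This is clear if $P_e$ is finite. Otherwise $P_e$ has a characteristic infinite cyclic subgroup $Z$ of bounded index. Let $x\in P_e\alpha$ have finite order. If $x$ centralizes $Z$, it is the only element of finite order in $Zx$. If $x$ inverts $Z$, then $Zx$ consists of two $Z$-conjugacy classes. This proves the claim. Thus $F$ is the fundamental group of a graph of groups of bounded size, with vertex groups $F_v=\Fix(\alpha|_{P_v})$.

\medskip
\noindent\underline{Case I}: $\partial P$ is a circle. If $F$ is not virtually cyclic, then $\alpha$ fixes at least three points of the circle. Having finite order, it fixes them all. So $g\inv\alpha(g)$ always lies in the finite kernel of the action of $P$ on $\partial P$. This element determines the coset $Fg$, so $F$ has bounded index.

\medskip
\noindent\underline{Case II}: $P$ is one-ended and $\partial P$ is not a circle. Let $\Sigma$ be given by Theorem \ref{jsj}, and let $v\in\Sigma^\alpha$. We verify the hypothesis of Lemma \ref{glue} at $v$.

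If $F_v$ is virtually cyclic, it has finitely many possible types. An incident edge group $F_v\cap P_e$ is finite, or has index in $F_v$ at most the index of $P_e$ in the maximal two-ended subgroup containing it. This leaves finitely many possibilities up to conjugacy.

Suppose that $F_v$ is not virtually cyclic. If $v$ is Fuchsian, the argument of Case I applies to the cyclic order on $\Lambda P_v$, and $F_v$ has bounded index in $P_v$. If $v$ is rigid, the automorphisms of $P$ fixing $v$ induce a subgroup of $\Aut P_v$ which contains $\Inn P_v$ with finite index. This subgroup is hyperbolic, so its elements of finite order form finitely many $(\Inn P_v)$-conjugacy classes. In both cases, $F_v$ belongs to one of finitely many conjugacy classes of subgroups of $P$. It is quasiconvex by Theorem \ref{qc}, so its intersections with the edge stabilizers of $\Sigma$ form finitely many $F_v$-conjugacy classes. Lemma \ref{glue} applies.

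\medskip
\noindent\underline{Case III}: $P$ is not one-ended. We may assume that it is not virtually cyclic. A Stallings--Dunwoody tree $\Sigma$ for $E$ is also one for $P$. It receives an equivariant map from a fixed Stallings--Dunwoody tree for $P$, so Lemma \ref{fold} and (\ref{bchi}) bound $b_P(\Sigma)$. Simplify $\Sigma$ and apply the claim. The edge groups are finite. The vertex groups are hyperbolic, and have finitely many types by Cases I and II. Lemma \ref{glue} applies again.
\end{proof}

\begin{theorem}\label{types}
Let $G$ be a hyperbolic group. As $\p$ ranges over all endomorphisms of $G$, the groups $\Fix\p$ and $\Per\p$ have finitely many types.
\end{theorem}

\begin{proof}
By Theorem \ref{reduce}, we may assume that $\p$ is tame. Write $P=\Per\p=\Fix\p^m$, and fix a Stallings--Dunwoody tree $T$ for $G$ and a vertex $o$. Corollary \ref{dyn}(i) bounds $b_P(\Hull(Po))$. Simplifying this hull, we see that $P$ is virtually cyclic or is the fundamental group of a graph of groups of bounded size, with finite edge groups, whose infinite vertex groups have the form $P_v$.

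If $P_v$ is infinite, then the vertex stabilizer $\p^m(G_v)$ contains $P_v$, so it equals $G_v$. Hence $\alpha=\p^m|_{G_v}$ is an automorphism with $\Fix\alpha=\Per\alpha=P_v$. Suppose that $P_v$ is not virtually cyclic, and take $V\ge P_v$ as in Theorem \ref{gl}(i). A power of $\alpha|_V$ is conjugation by an element which centralizes $P_v$, and such an element has finite order. So $V\le\Per\alpha$, and $V=P_v$. By Theorem \ref{gl}(ii), the hyperbolic groups $P_v$ have finitely many types.

By Lemma \ref{glue}, so do the groups $P$. Proposition \ref{finord}, applied to $\p|_P$, gives the same conclusion for $\Fix\p$.
\end{proof}

\section{Counting the infinite fixed points}

Two automorphisms of a group are \emph{similar} if they are conjugate by an inner automorphism. Let $a(\beta)$ be the number of $(\Fix\beta)$-orbits of attractors of $\beta$. We use the index inequality \cite[Theorem 4]{GJLL}: if $\beta_1,\ldots,\beta_q$ are pairwise nonsimilar automorphisms of a free group of rank $n$, all in the same outer class, then
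\begin{equation}\label{gjll}
\sum_i\Bigl(\rk\Fix\beta_i+\tfrac12a(\beta_i)-1\Bigr)\le n-1.
\end{equation}

\begin{proposition}\label{oneend}
Let $K$ be a one-ended hyperbolic group. There is a constant $C(K)$ such that the regular fixed points of any $\alpha\in\Aut K$ lie in at most $C(K)$ orbits under $\Per\alpha$.
\end{proposition}

\begin{proof}
It suffices to count attractors, and we may replace $\alpha$ by any positive power. An inner automorphism has no attractor, since it changes Gromov products by a bounded amount. Hence
\begin{itemize}
\item[($*$)] if a power of $\alpha$ restricts to an inner automorphism of a quasiconvex subgroup $A$, then $\Lambda A$ contains no attractor of $\alpha$.
\end{itemize}

If $\partial K$ is not a circle, let $\Sigma$ be the tree of Theorem \ref{jsj}. If it is a circle, we pass to a characteristic subgroup of finite index and assume that $K$ is the group of a closed orientable surface of genus $\gamma$. By Nielsen--Thurston theory \cite{CB}, after taking a power, $\alpha$ is inner, or pseudo-Anosov, or preserves an essential simple closed curve. The first case is covered by ($*$). In the second, the attractors, if there are more than two, are vertices of one ideal polygon complementary to the lifted attracting lamination. By area, there are at most $4\gamma-2$ of them. In the third, let $\Sigma$ be the tree dual to the curve. It has at most two orbits of vertices, with nonabelian free stabilizers of rank at most $2\gamma$, and we call these vertices Fuchsian.

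In the remaining cases, then, $\alpha$ acts on a tree $\Sigma$, without inversions after squaring. Let $\xi$ be an attractor. It lies in no $\Lambda K_e$, for otherwise its stabilizer would be a two-ended $\alpha$-invariant subgroup, against ($*$). By Proposition \ref{bdry}, either $\xi$ is an end of $\Sigma$ fixed by $\alpha$, or $\xi\in\Lambda K_v$ for a unique vertex $v$, which is then fixed by $\alpha$. If $\alpha$ fixes no vertex, there are therefore at most two attractors.

Assume that $\alpha$ fixes a vertex. If $\alpha$ fixes an edge $e$, then $\alpha^2$ fixes pointwise a characteristic infinite cyclic subgroup of $K_e$. A fixed end is the end of a fixed ray, so it lies in $\Lambda(\Per\alpha)$ by Proposition \ref{bdry}. It is not an attractor, by (\ref{notper}). Rigid vertices are excluded by ($*$). So every attractor lies in $\Lambda K_v$ for some Fuchsian vertex $v$ fixed by $\alpha$.

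Let $v_0$ be such a vertex, and let $F$ be a characteristic free subgroup of $K_{v_0}$, of finite index $i$ and rank $n$. We can bound $i$ and $n$ in terms of $K$. If $v_0$ is the only fixed vertex, (\ref{gjll}) gives at most $2n$ orbits of attractors.

Otherwise every fixed vertex lies on a fixed edge. Put $\beta=\alpha^2$. Among the vertices of $Kv_0$ fixed by $\alpha$, choose one vertex $gv_0$ from each $(\Fix\beta)$-orbit which occurs. Then $c_g=g\inv\beta(g)$ lies in $K_{v_0}$. The automorphism
\[
\beta_g=\ad_g\inv\beta\ad_g=\ad_{c_g}\beta
\]
preserves $F$, and fixes a nontrivial element of $F$ because of the fixed edge at $gv_0$. The attractors of $\alpha$ in $\Lambda K_{gv_0}$ lie in at most $a(\beta_g|_F)$ orbits under $\Fix\beta$.

Suppose that $c_g$ and $c_h$ lie in the same coset of $F$, so that $\beta_g|_F$ and $\beta_h|_F$ are in the same outer class. If they are similar, then $\beta_h|_F=\beta_{gu}|_F$ for some $u\in F$. The element $c_h\inv c_{gu}$ of $F$ then centralizes $F$, so it is trivial. This means that $guh\inv\in\Fix\beta$, and so $gv_0$ and $hv_0$ are the same chosen vertex.

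We may thus apply (\ref{gjll}) to each of the $i$ cosets, obtaining $\sum_ga(\beta_g|_F)\le2i(n-1)$. Summing over the $K$-orbits of Fuchsian vertices finishes the proof.
\end{proof}

\begin{theorem}\label{orbits}
Let $G$ be a hyperbolic group. There is a constant $C$ such that, for every endomorphism $\p$ of $G$, the set $\Reg\Phi$ consists of at most $C$ orbits under $\Fix\p$.
\end{theorem}

\begin{proof}
By Theorem \ref{reduce}, we may assume that $\p$ is tame and $Q=G$. Let $M$ bound the orders of the finite subgroups of $G$, and put $P=\Per\p$.

Let $\xi\in\Reg\Phi$. By (\ref{notper}), $P_\xi$ has no element of infinite order, so it has order at most $M$. If $g\in P$ and $g\xi$ is fixed, then $g\inv\p(g)\in P_\xi$, and this element determines the coset $(\Fix\p)g$. Hence each $P$-orbit contains at most $M$ orbits of regular points under $\Fix\p$. So it suffices to count $P$-orbits. Replacing $\p$ by a power, we assume that $P=\Fix\p$.

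There is nothing to prove if $G$ is virtually cyclic, and Proposition \ref{oneend} applies if $G$ is one-ended. In the remaining case, fix a Stallings--Dunwoody tree $T$ with $r$ orbits of edges, and a vertex $o$. Put $k=6M(r+1)$. By Proposition \ref{bdry} and Theorem \ref{classi}, a regular point $\xi$ falls under one of three cases.

\medskip
\noindent\underline{Case I}: $\xi\in\Lambda G_v$. Then $\p(G_v)$ is a vertex stabilizer whose limit set contains $\xi$, so $\p(G_v)=G_v$. By Corollary \ref{dyn}(ii), such vertices form at most $k$ orbits under $P$. The point $\xi$ is regular for $\p|_{G_v}$. By Proposition \ref{oneend}, this case gives at most $k\max_vC(G_v)$ orbits.

\medskip
\noindent\underline{Case II}: $\xi$ is an end of $T$ and an attractor. Then $\p^n(g)o\to\xi$ for $g$ close to $\xi$, and $\xi$ is not a limit of points of $Po$. By Corollary \ref{dyn}(iii), this case gives at most $k$ orbits.

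\medskip
\noindent\underline{Case III}: $\xi$ is an end of $T$ and a repeller. Put
\[
G_n=\p^n(G),\qquad T_n=\Hull(G_no),\qquad R=\bigcap_nG_n.
\]
Then $\p$ restricts to an automorphism of $R$. By tameness, its inverse takes elliptic subgroups to elliptic subgroups. We shall apply Corollary \ref{dyn} to this inverse.

Let $\mathcal E$ be the set of oriented edges which, for every $n$, lie in $T_n$ and issue from a branch vertex of $T_n$. By Corollary \ref{dyn}(i), among any $k+1$ edges of $\mathcal E$ there are two which are in the same $G_n$-orbit for infinitely many $n$. Only finitely many elements of $G$ take one to the other, so one of these elements lies in $R$. Thus $\mathcal E$ consists of at most $k$ orbits under $R$. In particular, $b_R(\Hull(Ro))\le k$.

Next we show that $\xi$ is not isolated in $X=\bigcap_n\Lambda G_n$. Let $U$ be a small open neighbourhood of $\xi$ in $\partial G$. Since $\xi$ is a repeller, the orbit of every point of $U\setminus\{\xi\}$ leaves $U$. As $\partial G$ is perfect, there are points $\eta_j\ne\xi$ of $U$ converging to $\xi$. Let $n_j$ be least with $\Phi^{n_j+1}(\eta_j)\notin U$. By continuity, $n_j\to\infty$. So an accumulation point $\zeta$ of the points $\Phi^{n_j}(\eta_j)$ lies in $X\cap\overline U$. It differs from $\xi$ because $\Phi(\zeta)\notin U$.

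The ray $\rho$ from $o$ to $\xi$ lies in every $T_n$, since $\xi\in X$. Let $\zeta\in X\setminus\{\xi\}$. If $\zeta$ is an end of $T$, then the ray from $o$ to $\zeta$ also lies in every $T_n$; let $w$ be its last vertex on $\rho$. If $\zeta\in\Lambda G_v$, then $G_n\cap G_v$ is infinite, because the limit sets of these quasiconvex subgroups meet. So $v$ is a vertex of infinite valence of every $T_n$; let $w$ be its projection to $\rho$. In both cases $w$ is a branch vertex of every $T_n$, unless $w=o$, and $w$ tends to $\xi$ as $\zeta$ does.

Therefore $\rho$ contains infinitely many edges of $\mathcal E$, hence infinitely many edges of a single $R$-orbit. This shows that $\xi\in\Lambda R$.

Since $\Phi$ is an embedding and $\xi$ is a repeller, we have $(\p\inv(g)|\xi)\ge(g|\xi)+1$ for all $g\in R$ close enough to $\xi$. For such $g$, the sequence $\p^{-n}(g)o$ converges to $\xi$, which is therefore an end of $\Hull(Ro)$. If this hull has no branch vertex, it has at most two ends. Otherwise it simplifies to an $R$-tree with at most $2k$ orbits of edges. Corollary \ref{dyn}(iii), applied to this tree and to $(\p|_R)\inv$, shows that Case III gives at most $6M(2k+1)$ orbits.
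\end{proof}

\section{Examples and open problems}

The following construction shows why $Q$ cannot be replaced by $\p^N(G)$ in Theorem \ref{reduce}.

\bigskip
\noindent{\bf Examples.} Let $A$ be a hyperbolic group and let $B=\langle u_1,\ldots,u_s\rangle\le A$, with $u_1\ne1$. Let $G$ be the free product of $A$ with the free group on $x_1,\ldots,x_s$, and define
\[
\p|_A=\mathrm{id},\qquad \p(x_i)=x_1u_ix_1\inv.
\]
The elements $w_n=\p^{n-1}(x_1)$ satisfy $w_{n+1}=w_nu_1w_n\inv$. As $A$ is malnormal, none of them lies in $A$. Hence
\[
\p^n(G)=A*w_nBw_n\inv\cong A*B\qquad(n\ge1).
\]
On the other hand, $\p$ is tame on the quasiconvex subgroup $Q=A*x_1Ax_1\inv$, which contains $\p(G)$.

By Rips's construction \cite{Rip}, we can choose $B$ not finitely presented. Then no $\p^n(G)$ with $n\ge1$ is hyperbolic. So a hyperbolic group need not be stably hyperbolic in the sense of O'Neill and Turner \cite{OT}, and this hypothesis in \cite{LZ} is a real restriction.

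Alternatively, let $A=B\rtimes\mathbb Z$ be hyperbolic, with $B$ free on the $u_i$. Then $\p$ is injective and every $\p^n(G)$ with $n\ge1$ is distorted. By Mitra's theorem \cite{Mit}, elements with large Gromov product in $B$ have large Gromov product in $A$. Since $\p$ acts on normal forms syllable by syllable, without cancellation, it is uniformly continuous. It is not a quasi-isometric embedding, so it satisfies no H\"older condition \cite{AS}. Thus the implication from uniform continuity to a H\"older condition stated in \cite{Car} needs a further hypothesis. We have not used it.

\bigskip
Our proofs do not give explicit values for the bounds in Theorems \ref{types} and \ref{orbits}. We also leave two questions open.

\begin{problem}
Do Theorems \ref{qc} and \ref{types} hold for the subgroup fixed by an arbitrary set of endomorphisms of a hyperbolic group?
\end{problem}

For finite sets, quasiconvexity follows from Theorem \ref{qc} by taking intersections.

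\begin{problem}
Is there an algorithm which finds generators of $\Fix\p$, given a hyperbolic group and an endomorphism $\p$?
\end{problem}

Such algorithms exist for free groups \cite{Mut} and for virtually free groups \cite{Car2}.

\end{document}
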